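\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bc}{\mathbb C}
\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\aaa}{\mathbb A}
\newcommand{\AAA}{\mathfrak A}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Icosahedral degenerations of K3 surfaces\\
and the Nielsen realization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a group $G\cong\AAA_5$ of automorphisms of the K3 lattice which is
not induced by isometries of a Ricci-flat metric, although all its proper
subgroups are. This group is the monodromy of a bundle of Ricci-flat K3
surfaces over $BG$, and it acts smoothly on the connected sum of K3 with a
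homology sphere. We also construct Ricci-flat K3 surfaces with icosahedral
rotation group, and show that the maximal order of the isometry group of a
Ricci-flat K3 surface is $7680$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Nikulin \cite{Nik15} studies degenerations of K\"ahlerian K3 surfaces with
finite symplectic automorphism groups. Here we allow a finite group to rotate
the complex structures of a Ricci-flat metric. We find a degeneration with
icosahedral symmetry and a way to smooth it equivariantly which Ricci-flat
metrics cannot reproduce. See Theorem \ref{maintheorem}. It shows that three
natural kinds of obstruction cannot settle the smooth Nielsen realization
problem for K3. We do not settle that problem itself. In Theorems
\ref{th:icosahedral} and \ref{th:order} we consider isometry groups of
non-degenerate Ricci-flat K3 surfaces.

The closest earlier work is by Farb and Looijenga \cite{FL}. For other
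obstructions to realization, see Baraglia and Konno \cite{BK}, Konno \cite{Konno},
and Giansiracusa, Kupers and Tshishiku \cite{GKT}. We use two classical ideas:
the action of $\AAA_5$ on the Poincar\'e sphere, which Floyd and Richardson
\cite{FR} applied to actions on discs, and the description of the resolution of
an $\aaa_n$ singularity by Gibbons and Hawking \cite{GH}. Theorem \ref{th:order}
is a short consequence of results of Kond\=o \cite{Kon}, Xiao \cite{Xiao} and
Hashimoto \cite{Hash}.

\section{Finite isometry groups of K3 surfaces, their degenerations, and the
main Theorem \ref{maintheorem}}
\label{sec:main}

Let $X$ be the smooth $4$-manifold underlying a K3 surface. The lattice
$\Lambda=H^2(X,\bz)$ is even and unimodular, of signature $(3,19)$. Its elements
with square $-2$ are called {\it roots}. Let $\Gamma\subset O(\Lambda)$ be the
subgroup of index two which preserves the orientation of positive definite
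$3$-planes. It is the image of $\Diff(X)$.

A Ricci-flat metric on $X$ is hyperk\"ahler. The classes of its parallel
self-dual forms fill a positive definite $3$-plane $\Pi\subset\Lambda\otimes\br$,
called the {\it period} of the metric. Any group $G$ of isometries is finite, and
there is an exact sequence
\begin{equation}
1\to G_s\to G\to R\to 1,\qquad R\subset SO(\Pi).
\label{rotation}
\end{equation}
The group $G_s$ is symplectic. We call $R$ the {\it rotation group} of $G$. It is
cyclic exactly when $G$ preserves one of the parallel complex structures.

A finite subgroup of $\Gamma$ will be called {\it metric} if it is induced by a
group of isometries of a Ricci-flat metric on $X$. Every finite subgroup of
$\Gamma$ preserves some positive $3$-plane. If roots are orthogonal to this
plane, it is the period of a {\it degeneration}, that is, of a Ricci-flat
orbifold with Du Val singularities. A group is not metric precisely when all its
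invariant periods are degenerate. For groups which are trivial on a positive
$3$-plane, this means that the coinvariant lattice has roots \cite{Nik79}. The
general lattice criterion is in \cite{FL}.

The smooth Nielsen realization problem asks which finite subgroups of $\Gamma$
lift to $\Diff(X)$. In particular, one asks whether all of them are metric. To
show that a non-metric group $G$ has no lift, one can try
\begin{itemize}
\item to pass to a smaller group, such as a cyclic or a Sylow subgroup;
\item to exclude the bundle $EG\times_G X\to BG$ which a lift would give;
\item to exclude an action on any smooth $4$-manifold with the cohomology ring
of $X$, as arguments by Smith theory and index theory do.
\end{itemize}
There is a group for which all three fail.

\begin{theorem}
There exists a subgroup $G\subset\Gamma$, isomorphic to $\AAA_5$, with the
following properties.

(1) The group $G$ is not metric. It has exactly one invariant positive
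$3$-plane, and this plane gives a degeneration of the type $\aaa_{15}$.

(2) Every proper subgroup of $G$ is metric.

(3) The map $BG\to B\Gamma$ lifts, up to homotopy, to $B\Diff(X)$. More exactly,
there is a bundle over $BG$ with fibre $X$, structure group $\Diff(X)$ and
Ricci-flat metrics on the fibres, whose monodromy on $H^2$ is the inclusion
$G\subset\Gamma$.

(4) There are a smooth integral homology $4$-sphere $Z$, with binary icosahedral
fundamental group, and a smooth action of $G$ on $X\# Z$ which induces the given
action on $H^2(X\# Z,\bz)=\Lambda$.
\label{maintheorem}
\end{theorem}

Thus at least one of two things happens. Either K3 has a smooth finite group
action which differs on cohomology from all isometric ones, or there is a smooth
K3 bundle over the classifying space of a finite group whose monodromy comes from
no smooth action.

\section{Periods of Ricci-flat metrics and orbifolds according to \cite{KT},
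\cite{Kob}, \cite{Loo}}
\label{sec:periods}

The space of positive definite $3$-planes in $\Lambda\otimes\br$ is a
contractible manifold. The planes which are orthogonal to a given root form a
submanifold of codimension $3$, and these submanifolds form a locally finite
family. Hence their complement $\T$ is connected and simply connected.

We use the following form of the Global Torelli Theorem and of surjectivity of
the period map. See \cite{Kob}, \cite{Loo}, and also \cite{FL}, \cite{GKT}.

\begin{proposition}
The period identifies $\T$ with the set of Ricci-flat metrics of volume one on
$X$, up to diffeomorphisms which are trivial on $\Lambda$. The isometry group of
a metric maps isomorphically onto the stabilizer of its period in $\Gamma$. Over
$\T$ there is a $\Gamma$-equivariant smooth family of marked Ricci-flat K3
surfaces in which the fibre over $\Pi$ has period $\Pi$.
\label{prop:torelli}
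\end{proposition}

In particular, a finite group $H\subset\Gamma$ is metric if and only if
$\T^H\neq\emptyset$.

For degenerations, we use the following results of \cite{Mor}, \cite{KT}. Let
$p_1,p_2,p_3$ be an oriented orthonormal basis of any positive $3$-plane $\Pi$.
There is a marked K3 surface with holomorphic $2$-form of class $p_2+ip_3$, such
that $p_1$ lies in the closure of its K\"ahler cone. The curves orthogonal to
$p_1$ give a basis of the root system of $\Pi^\perp\cap\Lambda$. Contracting
them, we get an orbifold $\overline X$, and $H^2(\overline X,\br)$ is the
orthogonal complement to these roots. The class $p_1$ contains a unique
Ricci-flat K\"ahler orbifold metric on $\overline X$. An isometry of K3 lattices
which takes one such triple $(p_1,p_2,p_3)$ to another is induced by an
isomorphism of the orbifolds, up to reflections in the contracted roots.

\begin{lemma}
Suppose that $\Pi^\perp\cap\Lambda$ has the root system $\aaa_{15}$. Let
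$H\subset\Gamma$ be a finite group which preserves $\Pi$ and fixes these roots.
Then $H$ acts on $\overline X$ by isometries, and this action induces the given
one on $H^2(\overline X,\br)$.
\label{lem:orbifold}
\end{lemma}

\begin{proof}
Let $h\in H$. It acts on $\Pi$ by a rotation, so $(hp_1,hp_2,hp_3)$ is
represented by another hyperk\"ahler triple for the same metric on $\overline X$.
Join the two triples by a path in $SO(\Pi)$. The corresponding complex orbifolds
form an equisingular family, and we resolve it simultaneously. This identifies
the lattices of the resolutions at the two ends, by the identity on
$H^2(\overline X,\br)$. Now $h$ takes the first triple to the second. So there is
an isomorphism between the two complex orbifolds which induces $h$ on
$H^2(\overline X,\br)$. It is an isometry, by uniqueness of the Ricci-flat metric.

It remains to see that an isometry which is trivial on $H^2(\overline X,\br)$ is
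the identity. It gives a symplectic automorphism of finite order of the
resolution. This automorphism either preserves each of the $15$ exceptional
curves or reverses their chain. Hence its coinvariant lattice has rank at most
$7$. For a non-trivial symplectic automorphism of finite order, this rank is at
least $8$ by \cite{Nik79}.
\end{proof}

\section{A proof of Theorem \ref{maintheorem}}
\label{sec:proof}

We write rational characters of $\AAA_5$ by their values on the elements of
orders $1,2,3,5$. The two irreducible characters of degree $3$ are conjugate over
$\bq$, and their sum is $(6,-2,0,1)$. The maximal subgroups of $\AAA_5$ are, up
to conjugacy, $\AAA_4$ and the dihedral groups $D_{10}$ and $D_6$ of orders $10$
and $6$.

\subsection{The group $G$, and the statement (1)}

The group $\AAA_5$ acts on $A=\{a\in\bz^5\mid\sum a_i=0\}\cong\bz^4$ with
determinant one. Fix an orientation of $A$, and put
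$$
M=\textstyle\bigwedge^2A,\qquad x\cdot y=x\wedge y\in\bigwedge^4A=\bz .
$$
This is an even unimodular lattice of signature $(3,3)$, with character
$(6,-2,0,1)$. Let $\Pi_0\subset M\otimes\br$ be the space of self-dual bivectors
for the standard metric on $A$. It is positive definite and invariant, and
$\AAA_5$ acts on it as the rotation group of an icosahedron. It is an isotypic
component, defined over $\bq(\sqrt5)$, and together with its Galois conjugate it
spans $M\otimes\br$. Therefore
\begin{equation}
\Pi_0^\perp\cap(M\otimes\bq)=0.
\label{irrational}
\end{equation}

The standard form of $A$ is even and has determinant $5$. So it gives an
invariant symplectic form on $A/2A$. Lift a symplectic basis of $A/2A$ to an
oriented basis $a_1,\dots,a_4$ of $A$, and put
$$
w=a_1\wedge a_2+3a_3\wedge a_4 .
$$
Then $w^2=6$. The class of $w$ in $M/2M$ is the bivector dual to the symplectic
form. Hence it is non-zero and $\AAA_5$-invariant.

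Let $\Omega$ be a set with $16$ elements, and let $e_t$, $t\in\Omega$, be
orthogonal vectors with $e_t^2=-1$. Let $D$ be the lattice generated by all
$\pm e_s\pm e_t$ and by $\frac12\sum e_t$. It is even and unimodular, and its
roots are $\pm e_s\pm e_t$, $s\neq t$. Fix $t_0\in\Omega$, and put
$$
u=\tfrac12\sum_{t\in\Omega}e_t-2e_{t_0}\in D .
$$
Then $u^2=-6$. Since $2(e_s-e_t)\in2D$, the class of $u$ in $D/2D$ is invariant
under the symmetric group $\SSS_\Omega$. The numbers $u\cdot(e_s-e_t)$ are even,
and the numbers $u\cdot(e_s+e_t)$ are odd.

The vector $v=w+u\in M\oplus D$ has square $0$. We take the corresponding Kneser
neighbour:
$$
\Lambda'=\{x\in M\oplus D\mid x\cdot v\in2\bz\},\qquad
\Lambda=\Lambda'+\bz\,\tfrac v2 .
$$
This lattice is even and unimodular of signature $(3,19)$, and we identify it
with $H^2(X,\bz)$. The lattice $\Lambda'$ has three overlattices of index two in
its dual. They are $M\oplus D$, $\Lambda$, and an odd lattice. The group
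$\AAA_5\times\SSS_\Omega$ preserves $M\oplus D$ and $\Lambda'$. So it preserves
$\Lambda$.

Since $w\notin2M$, no element of $\Lambda'+\frac v2$ lies in $D\otimes\bq$. By
\eqref{irrational}, we get
$$
\Pi_0^\perp\cap\Lambda=\{x\in D\mid x\cdot u\in2\bz\}.
$$
The roots of this lattice are the vectors $e_s-e_t$. They form a system of the
type $\aaa_{15}$, with Weyl group $\SSS_\Omega$.

Now take
$$
\Omega=\AAA_5/D_{10}\ \sqcup\ \AAA_5/D_6 ,
$$
and let $G\subset\AAA_5\times\SSS_\Omega$ be the graph of the action of $\AAA_5$
on this set. The group $G\cong\AAA_5$ is perfect, so $G\subset\Gamma$. The
permutation character of $\Omega$ is
\begin{equation}
(6,2,0,1)+(10,2,1,0)=(16,4,1,1).
\label{character}
\end{equation}
Its scalar product with $(6,-2,0,1)$ is $(96-120+0+24)/60=0$. Hence the
representation $\Pi_0$ of $G$ occurs in $\Lambda\otimes\br$ only once. Any
$G$-invariant positive $3$-plane projects isomorphically onto $\Pi_0$, and
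therefore it is equal to $\Pi_0$. Since $\Pi_0\notin\T$, this proves (1).

\subsection{Configurations of $16$ points, and the statement (2)}

Let $\Conf$ be the space of injective maps $x:\Omega\to\Pi_0$, $t\mapsto x_t$.
The group $G$ acts on it. It is the complement to finitely many subspaces of
codimension $3$ in a vector space, so it is simply connected. To $x\in\Conf$ we
assign the $3$-plane
\begin{equation}
\Pi_x=\Bigl\{\,p+\sum_{t\in\Omega}(p\cdot x_t)e_t\ \Bigm|\ p\in\Pi_0\Bigr\}.
\label{Pix}
\end{equation}
This assignment is $G$-equivariant. The root $e_s-e_t$ is not orthogonal to
$\Pi_x$, because $x_s\neq x_t$. If all $x_t$ are small enough, then $\Pi_x$ is
positive, and by local finiteness no other root is orthogonal to it. Thus
$\Pi_x\in\T$ for small $x$. Since configurations can be rescaled, it is enough to
show that $\Conf^H\neq\emptyset$ for each maximal subgroup $H$.

Let $H=\AAA_4$. The stabilizer in $H$ of a point of $\Omega$ is a subgroup of
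$D_{10}$ or $D_6$, so it has order $1$, $2$ or $3$. Each such subgroup is the
stabilizer in $H$ of a non-zero vector of $\Pi_0$. We place the different
$H$-orbits of $\Omega$ on spheres of different radii, and obtain a point of
$\Conf^H$.

Let $H=D_{2k}$, where $k=3$ or $5$, and let $C\subset H$ have order $2$. By
\eqref{character}, exactly one point of $\Omega$ is fixed by the subgroup of order
$k$. It is fixed by $H$, and we send it to $0$. All other points have stabilizers
of order at most $2$. Since $k$ is odd, an orbit with stabilizers of order $2$
contains exactly one point of $\Omega^C$. We have $|\Omega^C|=4$, so there are
three such orbits. We may send their three points in $\Omega^C$ to any three
different non-zero points of the axis of $C$, and extend equivariantly. The
resulting map is injective, because $C$ is its own normalizer in $H$. The free
orbits are sent to general points.

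This proves (2). It also shows the following.
\begin{equation}
\parbox{0.85\textwidth}{\it For $H=D_6$ or $D_{10}$ and a subgroup $C\subset H$
of order $2$, every ordering of $\Omega^C$ along the axis of $C$ is given by a
point of $\Conf^H$.}
\label{orderings}
\end{equation}

\subsection{An acyclic complex, and the statement (3)}

Take the complete graph on $\{1,\dots,5\}$, and attach a $2$-cell along each of
the six pentagons in the $\AAA_5$-orbit of $(1,2,3,4,5)$. The resulting
$G$-complex $K$ is the $2$-skeleton of the Poincar\'e dodecahedral space. It has
the integral homology of a point (see \cite{FR}, \cite[Ch. I, \S8]{Bre}).

The group $G$ acts simply transitively on the $60$ triangles of the barycentric
subdivision of $K$. Fix one triangle $abc$, where $a$ is a vertex of $K$, $b$ is
the middle of an edge, and $c$ is the centre of a pentagon. It meets each orbit
exactly once. The stabilizers of its vertices and sides are
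$$
G_a=\AAA_4,\quad G_b=D_6,\quad G_c=D_{10},\qquad
|G_{ab}|=3,\quad |G_{ac}|=|G_{bc}|=2 .
$$

\begin{lemma}
There is a $G$-equivariant continuous map $K\to\T$.
\label{lem:map}
\end{lemma}

\begin{proof}
Since $K$ is compact, by \eqref{Pix} it is enough to construct such a map to
$\Conf$.

Let $C\subset G$ have prime order. A point of $\Conf^C$ consists of an embedding
of $\Omega^C$ into the axis of $C$, and of an equivariant embedding of the free
$C$-set $\Omega\setminus\Omega^C$ into the complement to the axis. The embeddings
of the second kind form a connected space. Hence two points of $\Conf^C$ are
joined by a path in $\Conf^C$ if they give the same ordering of $\Omega^C$.

Choose any $x^a\in\Conf^{G_a}$. By \eqref{orderings}, there is
$x^c\in\Conf^{G_c}$ which is joined to $x^a$ by a path in $\Conf^{G_{ac}}$. By
\eqref{orderings} again, there is $x^b\in\Conf^{G_b}$ which is joined to $x^c$ by
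a path in $\Conf^{G_{bc}}$. The group $G_{ab}$ has only one fixed point in
$\Omega$, so $x^b$ is joined to $x^a$ by a path in $\Conf^{G_{ab}}$.

These paths give a map from the boundary of $abc$ to $\Conf$. It extends to the
triangle, since $\Conf$ is simply connected. The image of each point is fixed by
the stabilizer of that point. So the map extends equivariantly to $K$.
\end{proof}

Let $CK$ be the cone over $K$, and let $EG$ be a contractible free $G$-complex.
The product $E=CK\times EG$ is again a contractible free $G$-complex. By Lemma
\ref{lem:map}, its subcomplex $K\times EG$ has an equivariant map to $\T$. Since
$\T$ is simply connected, the obstructions to an equivariant extension to $E$ lie
in the groups
$$
H^{i+1}\bigl(\mathrm{Hom}_{\bz G}(C_*(E,K\times EG),\ \pi_i(\T))\bigr),
\qquad i\ge2 .
$$
The relative chain complex here is a bounded below complex of free
$\bz G$-modules. It is exact, because $K$ is acyclic. Hence it is contractible,
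and all these groups vanish.

Thus there is an equivariant map $E\to\T$. Pull back the family of Proposition
\ref{prop:torelli} to $E$, and divide by the free action of $G$. We obtain a
bundle over $E/G=BG$ with the properties required in (3).

\subsection{Smoothing over the Poincar\'e sphere, and the statement (4)}

{\it The orbifold.} Let $\overline X$ be the orbifold with period $\Pi_0$. It has
one singular point, of the type $\aaa_{15}$. Apply Lemma \ref{lem:orbifold} to
$\AAA_5\times\{1\}\subset\AAA_5\times\SSS_\Omega$. We get an isometric action of
$\AAA_5$ on $\overline X$. On
$$
H^2(\overline X,\bq)=(M\otimes\bq)\oplus\bq\textstyle\sum_t e_t
$$
it coincides with the action of $G$. Let $X^0$ be the complement to a small open
metric ball about the singular point, and let $P=\partial X^0=S^3/\mu_{16}$.

In normal coordinates, $\AAA_5$ acts on $P$ through the group
$$
N_{SO(4)}(\mu_{16})/\mu_{16}\cong O(2)\times SO(3).
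$$
Here we use that $-1\in\mu_{16}$. The second factor gives the action on self-dual
forms. The projection of $\AAA_5$ to $O(2)$ is trivial, since $\AAA_5$ is perfect.
The action of $SO(2)$ makes $P$ a principal circle bundle of degree $\pm16$ over
the unit sphere $S(\Pi_0)$. The lifts of rotations of this sphere which preserve
the standard connection form the group $SO(2)\times SO(3)$. The group $\AAA_5$
acts on $P$ through its second factor.

\medskip

{\it Fillings of $P$.} Let $N$ be a compact $3$-manifold with the homology of a
point and with $\partial N=S(\Pi_0)$. Let $\Omega$ be embedded in the interior of
$N$. Remove small open balls about the points of $\Omega$, and denote the result
by $B$. Then $H_1(B,\bz)=0$ and $H^2(B,\bz)=\bz^{\Omega}$. Take the circle bundle
over $B$ which has the same degree $\pm1$ on each of the $16$ small spheres. We
choose the sign so that its restriction to $\partial N$ is $P$. Over each small
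sphere it is the Hopf bundle, and we fill it in by a $4$-ball. We obtain a smooth
$4$-manifold $W(N)$ with a circle action, and $\partial W(N)=P$.

For a ball $D^3$, the manifold $W(D^3)$ is the minimal resolution of the cone
over $P$, see \cite{GH}. Thus $X^0\cup W(D^3)=X$. The preimage of an arc which
joins two points of $\Omega$ is a sphere, and the classes of these spheres are
the roots of the system $\aaa_{15}$.

\medskip

{\it An equivariant filling.} Let $\Sigma=SO(\Pi_0)/\AAA_5$ be the Poincar\'e
homology sphere, with the action of $\AAA_5$ by left multiplication. The subgroup
$\AAA_5$ is its own normalizer in $SO(\Pi_0)$. So the identity coset $o$ is the
only fixed point. The representation on $T_o\Sigma$ is $\Pi_0$. Let $N$ be the
complement to a small open invariant ball about $o$.

Let $k=3$ or $5$. The normalizer of $D_{2k}$ in $SO(\Pi_0)$ is $D_{4k}$, and it
is not contained in $\AAA_5$. Hence $D_{2k}$ fixes a point of $\Sigma$ other than
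$o$. The stabilizer of this point is exactly $D_{2k}$, because $D_{2k}$ is a
maximal subgroup. This gives an {\it equivariant} embedding $\Omega\subset N$.

We lift the action of $\AAA_5$ from $N$ to $W(N)$. Take the small balls to be
metric balls of equal radius. Choose a connection on the circle bundle over $B$
whose curvature is $\AAA_5$-invariant, and is a multiple of the round area form
on each boundary sphere. Since $H_1(B,\bz)=0$, a circle bundle with connection on
$B$ is determined by its curvature up to isomorphism. So the lifts of elements of
$\AAA_5$ which preserve the connection form a central extension of $\AAA_5$ by
$SO(2)$. Restriction to $P$ identifies this extension with
$SO(2)\times\AAA_5\subset SO(2)\times SO(3)$. Thus the action of $\AAA_5$ on $P$
extends to the bundle over $B$.

A lift of a rotation to the Hopf bundle which preserves the standard connection
belongs to $U(2)$. So the action extends linearly over the sixteen $4$-balls.
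Gluing along $P$ by means of invariant collars, we get a smooth action of
$\AAA_5$ on the closed manifold
$$
Y=X^0\cup W(N).
$$

\medskip

{\it The topology of $Y$.} If we forget the action, then $N$ is obtained from
$D^3$ by replacing a small ball $D'$, disjoint from $\Omega$, with a copy $N'$ of
$N$. The circle bundles are trivial over $D'$ and $N'$. So $Y$ is obtained from
$X$ by replacing $S^1\times D'$ with $S^1\times N'$. Since $X$ is simply
connected, the core of $S^1\times D'$ is isotopic to a standard circle in a
$4$-ball. Hence
$$
Y=X\# Z,\qquad Z=(D^2\times S^2)\cup(S^1\times N'),
$$
where the gluing depends on the framing of the circle. For either framing, the
Mayer--Vietoris sequence shows that $Z$ is a homology sphere, and van Kampen's
theorem gives $\pi_1(Z)=\pi_1(\Sigma)$.

\medskip

{\it The action on homology.} We identify $H_2$ and $H^2$ of $Y$ by Poincar\'e
duality. There is an invariant decomposition
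$$
H_2(Y,\bq)=H_2(X^0,\bq)\oplus H_2(W(N),\bq).
$$
On the first summand our action coincides with that of $G$, as we saw. The second
summand is spanned by the classes $\delta_{st}$ of the spheres over arcs from $s$
to $t$, where $s,t\in\Omega$. These spheres are oriented by the arc and the circle
action. The class $\delta_{st}$ does not depend on the arc, since
$H_1(N\setminus\Omega,\bz)=0$. The group $\AAA_5$ commutes with the circle, so
$g(\delta_{st})=\delta_{gs,gt}$.

The arcs can be chosen outside $N'$. Hence, in $H_2(Y,\bz)=\Lambda$, the
$\delta_{st}$ are the roots of our system $\aaa_{15}$. The automorphism group of
this system is $\{\pm1\}\times\SSS_\Omega$. After changing the marking by an
element of $\SSS_\Omega$, which is trivial on the first summand, we have
$\delta_{st}=\varepsilon(e_s-e_t)$ with a fixed sign $\varepsilon$. So our action
coincides with that of $G$ on the second summand too.

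This proves (4), and Theorem \ref{maintheorem} is proved.

\section{Non-degenerate K3 surfaces with icosahedral rotation group}
\label{sec:icosahedral}

By Theorem \ref{maintheorem}, the group $G$ acts isometrically only on an
orbifold. The next result shows that its rotation group is not the reason.

\begin{theorem}
There is a two-dimensional family of Ricci-flat metrics of volume one on $X$
whose isometry groups have icosahedral rotation group.
\label{th:icosahedral}
\end{theorem}

\begin{proof}
We now take $\Lambda=M\oplus D$, and let $\AAA_5$ act on the vectors $e_t$ by
signed permutations. Namely, we identify their integral span with
$$
\mathrm{Ind}_{D_{10}}^{\AAA_5}(\mathrm{sgn})\ \oplus\ \textstyle\bigwedge^2\bz^5 .
$$
The parity of the number of sign changes is a character, so it is trivial on
$\AAA_5$. Hence the action preserves $D$. The first summand has character
$(6,-2,0,1)$. Over $\bq$, the second is the sum of $\bigwedge^2A$ and of the
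four-dimensional representation
$$
V=\Bigl\{\sum_{i<j}(a_i-a_j)\,f_i\wedge f_j\ \Bigm|\ a\in\bq^5\Bigr\},
$$
where $f_1,\dots,f_5$ is the standard basis of $\bz^5$.

Thus $\Pi_0$ occurs in $\Lambda\otimes\br$ three times, and its multiplicity
space has signature $(1,2)$. The invariant positive $3$-planes form a hyperbolic
plane $\mathcal H$, and they span the isotypic component of $\Pi_0$.

Suppose that a root $\delta$ is orthogonal to all of them. Since $\delta$ is
rational, it is also orthogonal to the Galois conjugate component. So
$\delta\in V$, and $\delta$ is a root of $D$. A root of $D$ has exactly two
non-zero coordinates, while a non-zero vector of $V$ has at least four. This is a
contradiction. Hence each root removes from $\mathcal H$ at most a line, and
$\mathcal H\cap\T$ is open and dense in $\mathcal H$. It remains to apply
Proposition \ref{prop:torelli}, and to recall that the icosahedral group is a
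maximal finite subgroup of $SO(3)$.
\end{proof}

\section{The maximal order of an isometry group}
\label{sec:order}

We use the following known results.

(a) A finite automorphism group of a K3 surface has order at most $3840$. There
is exactly one pair of a surface and a group for which equality holds, up to
isomorphism. The surface is the Kummer surface of $E\times E$, where
$E=\bc/\bz[i]$, and the symplectic subgroup is $M_{20}$ (Kond\=o \cite{Kon}).

(b) If a finite symplectic group has order at least $128$, its invariant lattice
has rank at most $4$. The only such groups of order greater than $288$ are
$\AAA_6$, $F_{384}$ and $M_{20}$ (Mukai \cite{Muk}, Xiao \cite{Xiao}).

(c) For these three groups, the invariant lattice has rank $3$. Its discriminant
group has order $180$ for $\AAA_6$, is $\bz/4\times(\bz/8)^2$ for $F_{384}$, and
has order $160$ for $M_{20}$ (Hashimoto \cite{Hash}).

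\begin{theorem}
The isometry group of a Ricci-flat metric on $X$ has order at most $7680$.
Equality holds for exactly one metric, up to isometry and scaling. It is the
Ricci-flat K\"ahler metric which is invariant under Kond\=o's group in (a).
\label{th:order}
\end{theorem}

\begin{proof}
Let $G$ now be an isometry group with $|G|\ge7680$. Consider the sequence
\eqref{rotation}. The group $R$ acts on the invariant lattice $\Lambda^{G_s}$,
and $\Pi\subset\Lambda^{G_s}\otimes\br$.

Suppose that $R$ is icosahedral. Then $\Lambda^{G_s}\otimes\br$ contains the
Galois conjugate of the representation $\Pi$, so $\Lambda^{G_s}$ has rank at
least $6$. But $|G_s|\ge128$, and this contradicts (b).

Suppose that $R$ is tetrahedral or octahedral. Then $|G_s|\ge320$. By (b) and
(c), $\Lambda^{G_s}$ is a lattice in $\Pi$. It has tetrahedral symmetry, so it is
a simple, face-centred or body-centred cubic lattice. Its discriminant group is
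then
$$
(\bz/a)^3,\qquad(\bz/a)^2\times\bz/4a\qquad\text{or}\qquad\bz/a\times(\bz/4a)^2
$$
for some integer $a$. None of the groups in (c) has this form.

So $R$ is cyclic or dihedral, and a subgroup of index at most $2$ in $G$ is
holomorphic for a parallel complex structure. By (a), $|G|=7680$, and this
subgroup is Kond\=o's group. By (c), its invariant K\"ahler class is unique up to
a factor. So the metric is unique up to scaling.

Conversely, take this metric. By the uniqueness in (a), Kond\=o's pair is
isomorphic to its complex conjugate. Hence there is an antiholomorphic
diffeomorphism which normalizes the group. It takes the metric to an invariant
Ricci-flat K\"ahler metric of the same volume, that is, to itself. So the isometry
group has order at least $2\cdot3840$.
\end{proof}

We do not know whether the group of Theorem \ref{maintheorem} acts smoothly on
$X$ itself. By the statement (4), a proof that it does not must distinguish $X$
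from $X\# Z$. Instantons are sensitive to the fundamental group, and Furuta
\cite{Fur} used them to exclude orientation preserving finite group actions on
$S^4$ with exactly one fixed point. It would be interesting to try them here.

\end{document}
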